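\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\bX}{\mathbf X}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sym}{sym}

\title{Local tensor tomography on gas giants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A gas giant metric blows up at the boundary like $x^{-\alpha}$, where $x$ is a boundary defining function and $0<\alpha<2$. For simple metrics of this kind, the X-ray transform is known to be injective on functions that are smooth up to the boundary.

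We prove that near each boundary point of an arbitrary gas giant, the integrals over short geodesics determine a symmetric tensor field up to a potential. This holds for every order, every $\alpha$ and every dimension, including two. The field is assumed conormal and may blow up at any power rate that is integrable along geodesics. Global tensor tomography on a gas giant thereby reduces to the same problem on a smooth compact manifold.
\end{abstract}

\maketitle

\section{Introduction}

Sound slows to a halt at the surface of a gas giant, and the metric that measures travel time is singular there. De Hoop, Ilmavirta, Kykk\"anen and Mazzeo~\cite{dHIKM} introduced a class of metrics with this behavior. They proved that if such a metric is simple, then a function smooth up to the boundary is determined by its integrals over all maximal geodesics.

We show that the singular boundary is never an obstruction to tomography. A tensor field whose integrals vanish over the short geodesics near a boundary point is a potential field near that point (Theorem~\ref{thm:local}). No assumption is made on curvature, conjugate points or trapping, and the field may be unbounded. Consequently, solenoidal injectivity on a smooth truncation of the manifold implies solenoidal injectivity on the gas giant (Theorem~\ref{thm:global} and Corollary~\ref{cor:cases}).

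\subsection{Gas giant geometry}

Throughout, $M$ is a compact connected manifold with boundary, of dimension $n+1\ge2$. Its interior carries the metric $g=x^{-\alpha}\bar g$, where $\bar g$ is a smooth metric on $M$ and $\alpha\in(0,2)$. By \cite[Proposition~2]{dHIKM}, the defining function $x$ and a collar can be chosen so that
\[
g=x^{-\alpha}(dx^2+h),
\]
where $h=h(x,y,dy)$ is a smooth family of metrics on $\del M$. As in that paper, $g$ is \emph{simple} if it is non-trapping and has no conjugate points. We write $M_\eps=\{x\ge\eps\}$.

\subsection{Tensor fields and their integrals}

Let $\calA^\mu$ be the space of conormal functions of weight $\mu$. These are the functions $a$, smooth in the interior, with $(x\del_x)^j\del_y^Ia=O(x^\mu)$ for all $j$ and $I$, locally uniformly up to the boundary. Let $\calA^\mu_m$ consist of the symmetric covariant $m$-tensor fields whose components in the frame
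\[
x^{\alpha/2}\del_x,\quad x^\alpha\del_{y^1},\ \dots,\ x^\alpha\del_{y^n}
\]
lie in $\calA^\mu$. The same definitions apply on open subsets of $M$. All fields are real.

The velocity of a geodesic has bounded components in this frame. Near an endpoint on $\del M$, its length element is comparable to $x^{-\alpha/2}|dx|$. We therefore call $f$ \emph{admissible} if $f\in\calA_m^\mu$ for some $\mu>\alpha/2-1$. For such $f$ the X-ray transform
\[
If(\gamma)=\int_\gamma f(\dot\gamma,\dots,\dot\gamma)\,dt
\]
is defined on every geodesic with both endpoints on $\del M$. The threshold cannot be lowered, since all these integrals diverge for the function $x^{\alpha/2-1}$. Fields smooth up to the boundary are admissible, whether the normal coordinate is $x$ or the $g$-distance to $\del M$.

A \emph{potential} is a field $q\in\calA^\mu_{m-1}$ with $\mu>0$. When $m=0$, the only potential is $q=0$. The symmetrized covariant derivative $d^sq$ of a potential is admissible, and $Id^sq=0$.

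\section{The geometry of short geodesics}

We fix a boundary point and coordinates $y$ centered at it, with $h_{ij}(0,0)=\delta_{ij}$. The notation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. These constants never depend on the tensor field or on the parameters $\eps,k,K,\tau$ below. The symbol $o(\cdot)$ refers to $\eps\to0$.

\subsection{A projective change of variables}

Put $r=x^{1+\alpha/2}/(1+\alpha/2)$, $z=(r,y)$ and $V(r)=x^\alpha$. Then $g=V^{-2}dr^2+V^{-1}h$, and
\begin{equation}\label{eq:V}
V'=\alpha x^{\alpha/2-1},\qquad V''=-\alpha(1-\tfrac\alpha2)x^{-2},\qquad \del_rh=O(x^{-\alpha/2}).
\end{equation}
Write a tangent vector as $\dot z=V\cdot(p,h^{-1}\eta)$. Its squared length is
\[
E=p^2+V|\eta|_h^2.
\]
By Hamilton's equations, the geodesic vector field is $VX$, where
\begin{equation}\label{eq:X}
X=p\del_r+Y+F\del_p,\qquad F=-\tfrac12\del_r(V|\eta|^2_h).
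\end{equation}
Here $Y$ is the Hamiltonian vector field of $\frac12|\eta|_h^2$ in $(y,\eta)$, with $r$ as a parameter. The field $X$ preserves $E$ and the measure $dz\,dp\,d\eta$. Since $F=-\frac12V'|\eta|_h^2(1+O(x))$, the boundary of $M_\eps$ is strictly convex for small $\eps$, and a geodesic that leaves $M_\eps$ goes on to $\del M$ without returning.

To an $m$-tensor field $f$ and a potential $q$ we associate the polynomials
\[
\hat f=V^{-1}f(\dot z,\dots,\dot z),\qquad \check q=q(\dot z,\dots,\dot z)
\]
in $(p,\eta)$. Then $If$ is the integral of $\hat f$ along an orbit of $X$, and $f=d^sq$ means $\hat f=X\check q$.

In the fiber variables $v=(p,h^{-1}\eta)$ we have, by \eqref{eq:V},
\begin{equation}\label{eq:Gamma}
X=v\cdot\del_z-\Gamma(z)(v,v)\cdot\del_v,\qquad (r\del_r)^j\del_y^I\Gamma=O(r^{\nu-1}),
\end{equation}
where $\nu=\min(2\alpha,2)/(2+\alpha)\in(0,1)$.

\subsection{Geodesics}

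Let $\eta$ range over a compact subset of $\R^n\setminus0$. We replace $(r,p)$ by
\[
\vartheta=p/\sqrt E\in(-1,1),\qquad \lambda=(E/|\eta|_h^2)^{1/\alpha},
\]
so that $x=\lambda(1-\vartheta^2)^{1/\alpha}$.

\begin{lemma}\label{lem:flow}
An orbit through a point $(\vartheta_0,\lambda,y,\eta)$ with $\lambda$ small is parametrized by $\vartheta\in(-1,1)$, and has both endpoints on $\del M$. Along it,
\[
(\log\lambda,y,\eta)(\vartheta)=(\log\lambda,y,\eta)+\lambda R(\vartheta,\vartheta_0,\lambda,y,\eta),
\]
where $R$ and all its derivatives in $(\lambda,y,\eta)$ are bounded.
\end{lemma}

\begin{proof}
We have $X\vartheta=F/\sqrt E<0$. The quotient $\sqrt E/F$ is $\lambda(1-\vartheta^2)^{1/\alpha-1/2}$ times a smooth function of $(x,y,\eta)$. Also $X\log\lambda=-\alpha^{-1}p\,\del_r\log|\eta|_h^2$ is $\vartheta(1-\vartheta^2)^{-1/2}$ times such a function. Hence
\begin{equation}\label{eq:blowup}
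\frac{\sqrt E}{F}X=\del_\vartheta+\lambda(a_0\,\lambda\del_\lambda+a_1\cdot\del_y+a_2\cdot\del_\eta).
\end{equation}
The coefficients $a_i$ are $O((1-\vartheta^2)^{1/\alpha-1})$, and they remain so under repeated application of $\del_\lambda$, $\del_y$, $\del_\eta$ and $(1-\vartheta^2)\del_\vartheta$. This bound is integrable in $\vartheta$. The claim follows from Gr\"onwall's inequality, applied to the flow and its variational equations.
\end{proof}

\subsection{A convex weight}

The Pestov identity will be localized with a weight that vanishes on a flow-invariant hypersurface. A function of the exit point alone will not do: when $\alpha>1$, its second derivative in $p$ is unbounded. The following construction corrects this.

Write $v=(p,\eta)$, and let $\del_*^j$ denote any operator $x^i\del_r^i\del_{y,v}^I$ with $i+|I|=j$.

\begin{lemma}\label{lem:weight}
Fix $\eta_0\ne0$. For small $\eps>0$ there are an open set $\Omega\subset\{r>0\}$, on which $E+|y|^2+|\eta-\eta_0|^2\lesssim\eps^2$, and positive functions $\omega\le1$ and $\Lambda$ on $\Omega$ with the following properties. The set $\Omega$ contains all points with $r>0$ near $(z,v)=(0,(0,\eta_0))$, and $\omega$ is bounded away from zero there. The function $\omega$ extends smoothly across $\del\Omega\cap\{r>0\}$ and vanishes on it. With $\beta=X\omega/\omega$,
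\begin{gather}
1\lesssim\sqrt E/x\lesssim\eps\Lambda,\qquad \Lambda\le1/x,\label{eq:w1}\\
|\del_*\omega|+|\del_*^2\omega|\lesssim1,\qquad|\del_p\omega|\lesssim\sqrt E,\label{eq:w2}\\
|\beta|+\omega|\del_*\beta|\lesssim\Lambda,\qquad X\beta-12\beta^2\approx\Lambda^2.\label{eq:w3}
\end{gather}
\end{lemma}

\begin{proof}
We work in a fixed small neighborhood of $(0,(0,\eta_0))$. Let $(\bar y,\bar\eta)$ be the value of $(y,\eta)$ at the exit point of the orbit, and put $G=|y|^2+|\eta-\eta_0|^2$. Define
\[
B=\eps^2-E-G,\qquad \delta=E^{1/\alpha}+G(\bar y,\bar\eta)-G(y,\eta),\qquad N=E+B^2.
\]
Then $XB=X\delta=-YG$, so $\Omega=\{B>\delta\}$ is flow-invariant. On $\Omega$ we have $x\le\lambda\lesssim\sqrt E\le\eps$. By Lemma~\ref{lem:flow}, also $G\lesssim\eps^2$ and $\delta=E^{1/\alpha}+O(\eps\lambda)\approx\lambda$. With a small constant $c>0$ to be chosen, set
\[
\omega=(B^2-\delta^2)e^\phi,\qquad\phi=-\frac{cV}N,\qquad\Lambda=\frac{\sqrt E}{x\sqrt N}.
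\]
The qualitative assertions and \eqref{eq:w1} follow at once, since $E\le N\lesssim\eps^2$.

We next estimate $\delta$. Let $\calS$ be the class of functions that remain bounded under repeated application of $(1-\vartheta^2)\del_\vartheta$, $\lambda\del_\lambda$, $\del_y$ and $\del_\eta$. In the original coordinates, $r\del_r$, $\sqrt E\del_p$, $\del_y$ and $\del_\eta$ are combinations of these fields with coefficients in $\calS$, so they preserve $\calS$. Lemma~\ref{lem:flow}, equation \eqref{eq:blowup} and $X\delta=-YG$ show that $\delta\in\lambda\calS$. Where $p^2\ge E/2$ we have
\[
r\del_r\delta=-\frac rp(F\del_p\delta+Y\delta+YG)\in\frac{V\lambda}{E}\calS,
\]
because $r\lesssim V\lambda/\sqrt E$. Elsewhere $V\approx E$, and the same conclusion holds. Since $x/r\approx V^{-1/2}$, we obtain
\[
|\del_*^j\delta|\lesssim\lambda E^{-j/2},\qquad j\le2.
\]
Thus $\del_*\delta=O(1)$. Each of $\delta^2$, $V$ and $E$ has first $\del_*$-derivatives $O(\sqrt E)$ and second ones $O(1)$. It follows that $\del_*^j\phi=O(N^{-j/2})$ and $\del_p\phi=O(\sqrt E/N)$. As $B^2-\delta^2\le N$, this proves \eqref{eq:w2}.

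Finally, $\beta=\beta_1+X\phi$ with $\beta_1=-2YG/(B+\delta)$. We have $|YG|\lesssim\eps$ and $|XYG|\lesssim1+|p|x^{-\alpha/2}\lesssim\eps\Lambda$. Moreover $x^2N\lesssim E(\lambda^2+B^2)$, so
\[
(B+\delta)^{-1}+N^{-1/2}\lesssim\Lambda.
\]
These bounds give $|\beta_1|\lesssim\eps\Lambda$, $|X\beta_1|\lesssim\eps\Lambda^2$ and $\omega|\del_*\beta_1|\lesssim1$. Using $XV=V'p$ and $XN=-2B\,YG$, we also get $|X\phi|\lesssim c\Lambda$, $N|\del_*X\phi|\lesssim\Lambda$ and
\[
X^2\phi=c\,\frac{-V''p^2-V'F}{N}+O(\eps\Lambda^2).
\]
By \eqref{eq:V}, the fraction is positive and comparable to $\Lambda^2$. Choosing first $c$ and then $\eps$ small proves \eqref{eq:w3}.
\end{proof}

\section{Tensor tomography on a gas giant}

On smooth simple manifolds, injectivity is due to Mukhometov~\cite{Muk} for functions and to Anikonov and Romanov~\cite{AR} for one-forms. Tensors of all orders were treated by Pestov and Sharafutdinov~\cite{PS} in non-positive curvature and by Paternain, Salo and Uhlmann~\cite{PSU} on surfaces. The local problem near a smooth strictly convex boundary was solved in dimension at least three, for orders up to two, by Uhlmann and Vasy~\cite{UV} and Stefanov, Uhlmann and Vasy~\cite{SUV}. The recent preprints \cite{Ste,TT} prove local results that include dimension two, and global results on non-trapping surfaces. The second also treats simple manifolds in all dimensions. All these results concern metrics smooth up to the boundary.

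For gas giants, the closest earlier results are the scalar theorem of~\cite{dHIKM} and a theorem of Ilmavirta, Kykk\"anen and Satukangas~\cite{IKS}. The latter concerns smooth one-forms when $\alpha=1$ and the metric is non-trapping with non-positive curvature. Both use all maximal geodesics, and both follow from Corollary~\ref{cor:cases}(1).

\begin{theorem}\label{thm:local}
Let $g$ be a gas giant metric of order $\alpha\in(0,2)$ on a manifold $M$ of dimension $n+1\ge2$, and let $m\ge0$. Every open neighborhood $\mathcal U$ of a point of $\del M$ contains a neighborhood $\mathcal U'$ of that point with the following property. If $f$ is an admissible $m$-tensor field on $\mathcal U$, and $If(\gamma)=0$ for all geodesics $\gamma$ in $\mathcal U$ with both endpoints on $\del M$, then
\[
f=d^sq\quad\text{in }\mathcal U'
\]
for a unique potential $q$. If $f$ is smooth up to the boundary, then so is $q$, and $q|_{\del M}=0$.
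\end{theorem}

We say that $M_\eps$ is \emph{s-injective in order $m$} if every smooth $m$-tensor field on $M_\eps$ that integrates to zero over all geodesics with endpoints on $\del M_\eps$ equals $d^sq$, with $q$ smooth and zero on $\del M_\eps$.

\begin{theorem}\label{thm:global}
For every gas giant and every $m\ge0$ there is $\eps_0>0$ such that the following holds for $0<\eps<\eps_0$. An admissible $m$-tensor field $f$ with $If=0$ can be written as $d^sq+f_0$, where $q$ is a potential and $f_0$ is supported in the interior of $M_\eps$. If $M_\eps$ is s-injective in order $m$, one can take $f_0=0$. If $f$ is smooth up to the boundary, then so is $q$, and $q|_{\del M}=0$.
\end{theorem}

\begin{corollary}\label{cor:cases}
In each of the following cases, an admissible $m$-tensor field satisfies $If=0$ if and only if $f=d^sq$ for a potential $q$.
\begin{enumerate}
\item $g$ is simple, and $m\le1$, or $\dim M=2$, or the sectional curvature is non-positive.
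\item $g$ has negative sectional curvature, with trapping allowed.
\item $\dim M=2$ and $g$ is non-trapping, with conjugate points allowed.
\item $g$ is simple.
\end{enumerate}
\end{corollary}

Cases (3) and (4) rest on the smooth results of the preprints \cite{Ste,TT}, which are used nowhere else in this paper. We do not treat fields without conormal regularity, and we prove no stability estimate.

The proof of Theorem~\ref{thm:local} shows first that the solution of the transport equation is analytic in the velocity, with a radius that does not shrink at the boundary. It then shows that an analytic solution comes from a tensor field. Local tensor representations of the transport solution are also the organizing idea of~\cite{TT}, and we claim no novelty for the analogues of our two steps for smooth metrics. The coordinate $r$ is the counterpart of the projective compactification used by Eptaminitakis and Graham~\cite{EG} in asymptotically hyperbolic geometry. In our case the connection \eqref{eq:Gamma} is unbounded.

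\subsection{Proofs of Theorems~\ref{thm:local} and~\ref{thm:global}}

The theorems follow from four lemmas, which are proved in Sections~\ref{sec:bd}--\ref{sec:two}. We may assume that $\mathcal U$ is a product neighborhood. A field is \emph{tangential} if $\hat f$ does not depend on $p$. A function is \emph{flat} if it and all its derivatives are $O(x^\ell)$ for every $\ell$.

\begin{lemma}\label{lem:gauge}
For an admissible $f$ on a product neighborhood, there is a unique potential $q$ such that $f-d^sq$ is tangential. If $f$ is smooth up to the boundary, then $q\in xC^\infty$.
\end{lemma}

\begin{lemma}\label{lem:flat}
Let $f$ be tangential and satisfy the hypotheses of Theorem~\ref{thm:local}. Then $f$ is flat. On the short geodesics near the origin, the equation $Xu=-\hat f$ has a flat solution that is positively homogeneous of degree $m-1$ in the fiber.
\end{lemma}

For a box $O=\{0<r<r_0,\ |y|<r_0\}$, let $\calH(O)$ be the space of $H^1(O)$ functions with zero trace on $r=0$. By Hardy's inequality, $\norm{a/r}_{L^2}\lesssim\norm a_{\calH}$. In the next two lemmas the fiber variables are those of \eqref{eq:Gamma}, and $\Sigma=\{0\}\times S^{n-1}$.

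\begin{lemma}\label{lem:analytic}
There are a box $O$ and a neighborhood $\calD\subset\C^{n+1}$ of $\Sigma$, independent of $f$, such that $v\mapsto u(\cdot,v)$ extends to a holomorphic map $\calD\to\calH(O)$.
\end{lemma}

\begin{lemma}\label{lem:uc}
In a smaller box, independent of $f$, we have $\hat f=X\check q$ for a flat potential $q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $q$ from Lemma~\ref{lem:gauge} and apply Lemmas~\ref{lem:flat}--\ref{lem:uc} to $f-d^sq$. This gives $f-d^sq=d^sq_1$ in a fixed smaller product neighborhood. Since $d^sq_1$ is tangential, the uniqueness in Lemma~\ref{lem:gauge} forces $q_1=0$. The same lemma gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Theorem~\ref{thm:local} and compactness, $f=d^sq$ in a collar $\{x<3\eps_0\}$ independent of $f$. The local potentials agree on overlaps by Lemma~\ref{lem:gauge}. Let $\chi$ be a cutoff supported in this collar and equal to one for $x\le2\eps_0$. Then $f_0=f-d^s(\chi q)$ vanishes for $x\le2\eps_0$. Its X-ray transform on $M_\eps$ is zero, because geodesics that leave $M_\eps$ do not return.

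If $M_\eps$ is s-injective, then $f_0=d^sq_0$ on $M_\eps$ with $q_0=0$ on $\del M_\eps$. The triangular system \eqref{eq:gauge} below, with zero data at $x=\eps$, shows that $q_0=0$ near $\del M_\eps$. We extend $q_0$ by zero and obtain $f=d^s(\chi q+q_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
The smooth compact manifold $M_\eps$ has strictly convex boundary and inherits the stated hypothesis. Such a manifold is s-injective in order $m$ by \cite{Muk,AR,PSU,PS} in case (1), by \cite{Gui} in case (2), by \cite{Ste,TT} in case (3), and by \cite{TT} in case (4). See also \cite{PSUbook} for case (1).
\end{proof}

\subsection{Boundary determination}\label{sec:bd}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
Write $\hat f=\sum p^jf_j$ and $\check q=\sum p^jq_j$, where $f_j$ and $q_j$ are polynomials in $\eta$ and $q_m=q_{m+1}=0$. By \eqref{eq:X}, the field $f-d^sq$ is tangential exactly when
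\begin{equation}\label{eq:gauge}
\del_xq_{j-1}=x^{\alpha/2}\bigl(f_j-Yq_j-(j+1)Fq_{j+1}\bigr),\qquad j=m,\dots,1.
\end{equation}
Admissibility means that $x^{\alpha/2}f_j\in\calA^{\mu-1}$ for some $\mu>0$. Also $x^{\alpha/2}F\in x^{\alpha-1}C^\infty$. Successive integration from $x=0$ gives the unique solution vanishing there, and it lies in $\calA^\mu$.

If $f$ is smooth, then $f_j\in x^{(m-1)\alpha-j\alpha/2}C^\infty$. The same induction gives $q_j\in x^{1+(m-1)\alpha-j\alpha/2}C^\infty$, which says that $q\in xC^\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
The function $\Phi(x,y,\eta)=\hat f/F$ lies in $\calA^\mu$ for some $\mu>-\alpha$, with smooth dependence on $\eta\ne0$. Since $E$ is constant on orbits, the hypothesis says that $\int_{-1}^1\Phi\,d\vartheta=0$ along each short orbit. Apply Lemma~\ref{lem:flow} with $\vartheta_0=0$, and Taylor's formula in $(\log\lambda,y,\eta)$. As $(1-\vartheta^2)^{\mu/\alpha}$ is integrable, the function
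\[
\Psi(\lambda,y,\eta)=\int_{-1}^1\Phi\bigl(\lambda(1-\vartheta^2)^{1/\alpha},y,\eta\bigr)\,d\vartheta
\]
lies in $\calA^{\mu+1}$ with respect to $\lambda$. Regard $\Phi$ and $\Psi$ as functions of $V=x^\alpha$ and $s=\lambda^\alpha$. Then $\sqrt s\,\Psi(s)=\int_0^s\Phi(V)(s-V)^{-1/2}dV$, and Abel's inversion formula reads
\[
\Phi(V)=\frac1\pi\,\del_V\Bigl(V\int_0^1\Psi(Vt)\sqrt{\frac t{1-t}}\,dt\Bigr).
\]
Hence $\Phi\in\calA^{\mu+1}$. By iteration, $\Phi$ and $f$ are flat.

Define $u$ by integrating along the orbit:
\[
u=\sqrt E\int_\vartheta^{-1}\Phi\,d\vartheta'=\sqrt E\int_\vartheta^{1}\Phi\,d\vartheta'.
\]
Then $Xu=-\hat f$, and $u$ has the stated homogeneity. Use the first expression when $\vartheta\le0$ and the second when $\vartheta\ge0$. On the interval of integration, $x$ is then at most a constant times its initial value. By Lemma~\ref{lem:flow} and \eqref{eq:blowup}, all derivatives of $u$ in $(\vartheta,\lambda,y,\eta)$ are $O(x^\ell)$ for every $\ell$. Returning to $(z,p,\eta)$ costs only powers of $1/x$.
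\end{proof}

\subsection{Analyticity of the integral function}

We prove a Pestov identity for the $k$-th vertical derivative of $u$ and keep track of its dependence on $k$.

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Fix $\eta_0\in S^{n-1}$ and take $\Omega,\omega,\beta,\Lambda$ from Lemma~\ref{lem:weight}. Until the last step we use $v=(p,\eta)$. The indices $a,b,c$ run over $0,\dots,n$, the indices $i,j,l$ run over $1,\dots,n$, and repeated indices are summed. Tensor norms are Euclidean.

\emph{Step 1: Commutators.} Put $e_0=\del_r$, $e_j=h^{ij}\del_{y^i}$ and $D_a=\del_{v^a}$. Then $X=v^ae_a+Q_{ab}^cv^av^bD_c$, where $Q_{ab}^c=Q_{ba}^c$ and
\[
Q_{0b}^c=0,\qquad Q^0_{ij}=-\tfrac12\del_r(Vh^{ij}),\qquad Q_{ij}^l=-\tfrac12\del_{y^l}h^{ij}.
\]
By \eqref{eq:V} and \eqref{eq:w1},
\begin{equation}\label{eq:Q}
\begin{gathered}
|Q|+|\del_yQ|\lesssim\eps\Lambda,\\
\del_rQ^0_{ij}=-\tfrac12V''h^{ij}+O(1/x),\qquad |\del_rQ^l_{ij}|+|\del_rh|=o(1/x).
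\end{gathered}
\end{equation}

For a matrix $B$, let $\widehat B$ be the Lie derivative along $B_b^cv^bD_c$. It acts on tensors $S_{b_1\dots b_k}(z,v)$ as this vector field plus the sum of the actions of $B$ on the $k$ slots. Set
\[
L_a=e_a+\widehat{Q_a},\qquad(\nabla S)_a=L_aS,\qquad\bX=v^aL_a.
\]
Direct computation, using the symmetry of $Q$, gives
\begin{equation}\label{eq:comm}
\begin{gathered}
(D\nabla S)_{ba}=(\nabla DS)_{ab},\qquad D\bX=\bX D+\nabla,\\
([\bX,\nabla]S)_a=v^b[L_b,L_a]S.
\end{gathered}
\end{equation}
Let $U_k=D^ku$. Since $\hat f$ has degree $m$,
\begin{equation}\label{eq:hier}
(\bX U_k)_{a_1\dots a_k}=-\sum_{s=1}^k(\nabla U_{k-1})_{a_sa_1\dots\widehat{a_s}\dots a_k},\qquad k>m.
\end{equation}
The quantity we shall estimate is
\[
\calN_k^2=|\nabla U_{k-1}|^2+x^{-2}|D_0U_{k-1}|^2+\Lambda^2|U_k|^2.
\]

Write $[e_b,e_a]=t_{ba}^le_l$. Then $[L_b,L_a]=t_{ba}^lL_l+\widehat{R_{ba}}$. Here $R_{0j}=\del_rQ_j-t^l_{0j}Q_l$ and $t_{0j}=O(x^{-\alpha/2})$, while $t_{ij}=O(1)$ and $R_{ij}=O(\eps^2\Lambda^2)$. Thus \eqref{eq:V} and \eqref{eq:Q} give
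\begin{equation}\label{eq:curv}
\begin{split}
[L_0,L_j]U_{k-1}&=-\tfrac12V''h^{jl}\eta_lD_0U_{k-1}+x^{-1}\bigl(o(\calN_k)+O(k\calN_{k-1})\bigr),\\
|[L_i,L_j]U_{k-1}|&\lesssim\eps\Lambda(\calN_k+k\calN_{k-1}).
\end{split}
\end{equation}

\emph{Step 2: The Pestov identity.} Let $k\ge m+3$, and abbreviate
\[
U=U_k,\qquad W=\nabla U_{k-1},\qquad T=U_{k-2},\qquad T_a=D_aT.
\]
Let $A=\beta\,\mathrm{Id}-\sym(v^aQ_a)$, where $\sym$ denotes the symmetric part of a matrix. We write $A_s$ for its action on the $s$-th slot. For tensors of rank $k$,
\[
X\bigl(\omega^{2k}\ip S{S'}\bigr)=\omega^{2k}\Bigl(\ip{\bX S}{S'}+\ip S{\bX S'}+2\sum_{s=1}^k\ip{A_sS}{S'}\Bigr).
\]
Take $S=A_1U-W$ and $S'=U$, use \eqref{eq:hier} for $k$ and $k-1$, and integrate. Here and below there are no boundary terms, because $u$ is flat and $\omega$ vanishes on the rest of $\del\Omega$. We obtain
\begin{equation}\label{eq:pestov}
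\int_\Omega\omega^{2k}\bigl(P_1+(k-1)P_2\bigr)\,dz\,dv=0,
\end{equation}
where
\begin{align*}
P_1&=|W|^2-4\ip W{A_1U}+2|A_1U|^2+\ip{[\bX,A_1]U}U-\ip{[\bX,\nabla]U_{k-1}}U,\\
P_2&=\ip{W_{ab}}{W_{ba}}+\ip{\nabla\nabla T}U-4\ip W{A_2U}+2\ip{A_1U}{A_2U}.
\end{align*}

The first three terms of $P_1$ are at least $\frac12|W|^2-12\beta^2|U|^2-o(\calN_k^2)$. The operator $[\bX,A_1]$ is the action of $XA+[v^aQ_a,A]$ on the first slot. By \eqref{eq:Q}, the fourth term is therefore
\[
(X\beta)|U|^2+O\bigl(|p|x^{-2}|D_0U_{k-1}||U|+\eps^2\Lambda^2|U|^2\bigr)=(X\beta)|U|^2+o(\calN_k^2).
\]
By \eqref{eq:comm}, \eqref{eq:curv} and $|p|/x\lesssim\eps\Lambda$, the last term, with its sign, is
\[
-\tfrac12V''|\eta|_h^2|D_0U_{k-1}|^2+o(\calN_k^2)+O(k\calN_k\calN_{k-1}).
\]
Recall that $-V''\approx x^{-2}$, and use \eqref{eq:w3}. We can now fix $\eps$, independently of $k$, so that
\begin{equation}\label{eq:P1}
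P_1\ge c\,\calN_k^2-Ck^2\calN_{k-1}^2.
\end{equation}

\emph{Step 3: The term $P_2$.} Its integral is a square up to lower order terms, by a weighted Bochner formula. Let $(\cdot,\cdot)$ and adjoints refer to $L^2(\omega^{2k}dz\,dv)$. For operators $\mathsf L_\sigma$ and tensors $\mathsf Y_\sigma$,
\begin{equation}\label{eq:bochner}
\sum_{\sigma,\rho}(\mathsf L_\sigma\mathsf Y_\rho,\mathsf L_\rho\mathsf Y_\sigma)
=\Bigl\lVert\sum_\sigma\mathsf L_\sigma^*\mathsf Y_\sigma\Bigr\rVert^2
+\sum_{\sigma,\rho}([\mathsf L_\rho^*,\mathsf L_\sigma]\mathsf Y_\rho,\mathsf Y_\sigma).
\end{equation}
The last summand is symmetric in $\sigma$ and $\rho$. We apply this on tensors of rank $k-2$ to the $2n+2$ pairs
\[
(L_a,T_a),\quad(D_a,J_a),\qquad\text{where }J_a=L_aT-2A_{ac}T_c.
\]
Call a term \emph{negligible} if it is bounded by a constant times
\[
\int_\Omega\omega^{2k}\Bigl(\calN_k+\frac k\omega\calN_{k-1}\Bigr)\Bigl(\frac1\omega\calN_{k-1}+k\calN_{k-2}\Bigr).
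\]
We shall use repeatedly that $|T_0|/x+\Lambda|T_a|+|J_a|\lesssim\calN_{k-1}$.

First consider the left side of \eqref{eq:bochner}. By \eqref{eq:w3} and \eqref{eq:Q},
\begin{align*}
L_aT_b&=W_{ab}+O(\calN_{k-1}),\\
D_aJ_b&=W_{ba}-2A_{bc}U_{ac}+O(\calN_{k-1}/\omega),\\
L_aJ_b&=(\nabla\nabla T)_{ab}-2A_{bc}W_{ac}-2\delta_{a0}(\del_rA_{bc})T_c+O(\Lambda\calN_{k-1}/\omega).
\end{align*}
Substitution shows that the left side equals $2\int\omega^{2k}P_2-4((\del_rA_{bc})T_c,D_0T_b)$, up to negligible terms. The contribution of $\del_r\beta$ to the second expression is negligible by \eqref{eq:w3}. What remains involves the symmetric matrix $B=\sym(v^a\del_rQ_a)$, which does not depend on $p$. Integration by parts in $p$ gives
\[
(B_{bc}T_c,D_0T_b)=-k\Bigl(\frac{\del_p\omega}\omega B_{bc}T_c,T_b\Bigr).
\]
This is negligible, since $|\del_p\omega|\lesssim x\Lambda$ and
\[
|B_{bc}\ip{T_c}{T_b}|\lesssim x^{-2}|T_0||U_{k-1}|+x^{-1}|U_{k-1}|^2.
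\]

Next consider the commutators in \eqref{eq:bochner}. The weight contributes $2k$ times second derivatives of $\log\omega$ along the vector fields underlying $L_a$ and $D_a$. By \eqref{eq:w2} and \eqref{eq:Q}, the resulting integrands are $O(k\calN_{k-1}^2/\omega^2)$, and so are negligible.

Apart from the weight, there are three kinds of nonzero commutators. The first is $-[D_b,L_a]=-Q_{ab}^cD_c$, whose contribution is negligible by the formula for $D_aJ_b$. The second comes from $[L_i^*,L_j]$ and has the form $O(1)L_l+O(\Lambda^2)D+O(k\Lambda^2)$. The last factor is $k$ rather than $k^2$ because matrices acting on different slots commute. This contribution is negligible too. The third is $-[L_0,L_j]$, which commutes with $D_0$. Hence
\[
([L_0,L_j]T_0,T_j)=([L_0,L_j]T,D_0^*T_j).
\]
This is negligible because \eqref{eq:curv} and \eqref{eq:w2} give
\[
|[L_0,L_j]T|\lesssim x^{-1}(\calN_{k-1}+k\calN_{k-2}),\qquad
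|D_0^*T_j|\lesssim x\Bigl(\calN_k+\frac k\omega\calN_{k-1}\Bigr).
\]
We conclude that $\int\omega^{2k}P_2$ is non-negative up to negligible terms.

\emph{Step 4: Induction.} Put $n_k^2=\int_\Omega\omega^{2k}\calN_k^2$, which is finite because $u$ is flat. By \eqref{eq:pestov}, \eqref{eq:P1}, Step 3 and Young's inequality,
\[
n_k^2\lesssim k^2n_{k-1}^2+k^4n_{k-2}^2.
\]
Therefore $n_k\le C_uC^kk!$, with $C$ independent of $u$. Now $|U_k|+|\del_zU_k|\lesssim\calN_{k+1}+k\calN_k$, and $\omega$ is bounded below near $(0,(0,\eta_0))$. Sobolev embedding in $v$ gives a box $O$ such that
\[
\norm{D^ku(\cdot,v)}_{\calH(O)}\le C_uC^kk!
\]
for all $v$ near $(0,\eta_0)$. Thus $u$ is analytic in $v$ with values in $\calH(O)$, with a radius independent of $f$.

After shrinking $O$, this property survives the change to the variables $(p,h^{-1}\eta)$. Indeed, the additional term in $\del_ru$ has coefficient $\del_rh=O(1/r)$ and is controlled by Hardy's inequality. Compactness of $S^{n-1}$ finishes the proof.
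\end{proof}

\subsection{Unique continuation in dimensions three and higher}

From now on $X$ has the form \eqref{eq:Gamma}, and $\theta=\nu/3$. Constants in $O_u(\cdot)$ may depend on $u$ and $\eps$.

\begin{proof}[Proof of Lemma~\ref{lem:uc} for $n\ge2$]
Fix $v_*\in\Sigma$. Let $\Pi u=D^{m-1}u(v_*)(v,\dots,v)/(m-1)!$, with $\Pi=0$ if $m=0$. This operator fixes homogeneous polynomials of degree $m-1$. Replacing $u$ by $u-\Pi u$ and $\hat f$ by $\hat f+X\Pi u$, we may assume that $\Pi u=0$. We show that then $\hat f=0$ near the origin.

Choose $\rho>0$ small. For $v_0\in\Sigma$, expand $u$ in powers of $w=(v-v_0)/\rho$, and let $u_K$ be the Taylor polynomial of degree $K$. Let $|\cdot|_{\mathrm F}$ be the Fock norm, in which monomials are orthogonal and $|w^I|_{\mathrm F}^2=I!$. For a polynomial with homogeneous parts $P^{(k)}$, set
\[
|P|_K^2=\sum_k\frac{|P^{(k)}|_{\mathrm F}^2}{k!}\prod_{j=1}^k\Bigl(1+\frac jK\Bigr).
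\]
This norm dominates $\sup_{|w|\le1/2}|P|$, uniformly in $K$. By Lemma~\ref{lem:analytic}, we can fix $\rho$ so that the term of degree $k\le2K$ in the expansion of $u$ is $O_u(10^{-k})$, measured in $\calH$ and in this norm. Choose finitely many centers $v_0$ such that the balls $|w|<1/2$ cover the closure of $\calD'=\{v\in\C^{n+1}:\operatorname{dist}(v,\Sigma)<\rho/4\}$.

Let $\psi=r^\theta+r+|y|^2$. Let $\chi(z)$ be a cutoff supported in $\{\psi<2\eps\}$ and equal to one on $\{\psi\le\eps\}$. Put $\tilde u=e^{-K\psi}\chi u_K$. Norms of $\tilde u$ are taken in $L^2(dz;|\cdot|_K)$. For small $\eps$ and large $K$ we claim that
\begin{align}
\norm{e^{-K\psi}\chi\hat f}&\lesssim\sum_{v_0}\norm{(r^{\nu-1}+\sqrt K)\tilde u}+O_u(e^{-\eps K}),\label{eq:low}\\
\sqrt K\norm{r^{\theta-1}\tilde u}&\lesssim\norm{e^{-K\psi}\chi\hat f}+O_u(e^{-\eps K}).\label{eq:carleman}
\end{align}
On the support of $\chi$ we have $r^{\nu-1}+\sqrt K=o(\sqrt Kr^{\theta-1})$. For a fixed small $\eps$, the two estimates therefore give $\norm{e^{-K\psi}\chi\hat f}=O_u(e^{-\eps K})$. Letting $K\to\infty$ shows that $\hat f=0$ on $\{\psi<\eps\}$.

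\emph{Proof of \eqref{eq:low}.} There is $c>0$ with the following property. Let $\zeta=(\zeta_0,\zeta')\in\C^{n+1}\setminus0$ satisfy $|\operatorname{Im}\zeta'|\le c|\zeta|$. Let $a$ be holomorphic on $\calD'$ with $\Pi a=0$, and let $P$ be a homogeneous polynomial of degree $m$. Then
\begin{equation}\label{eq:division}
|P|\lesssim\norm{(\zeta\cdot v)a+P}_{L^2(\calD')}.
\end{equation}
Otherwise there are sequences with $|\zeta_j|=|P_j|=1$, $\operatorname{Im}\zeta_j'\to0$ and $(\zeta_j\cdot v)a_j+P_j\to0$. The maximum principle on small discs in the direction $\bar\zeta_j$ shows that the $a_j$ are locally bounded. Passing to a limit gives $(\zeta\cdot v)a=-P$, with $\zeta'$ real, $|P|=1$ and $\Pi a=0$. Since $n\ge2$, the hyperplane $\zeta\cdot v=0$ meets $\Sigma$. Thus $P$ vanishes on an open part of this hyperplane and is divisible by $\zeta\cdot v$. Then $a=\Pi a=0$, a contradiction.

Now write the transport equation as
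\[
v\cdot\del_z(\chi u)+\chi\hat f=e,\qquad e=\chi\Gamma(v,v)\cdot\del_vu+(v\cdot\del_z\chi)u.
\]
Multiply it by $\chi_1(\sqrt K(y-y_0))e^{-\sigma r-2Ky_0\cdot y}$, where $\chi_1$ is a fixed bump function and $\sigma\ge K$. Only small $y_0$ contribute. Extend by zero to $r<0$, take the Fourier transform in $z$, and apply \eqref{eq:division}. This is allowed because $|\operatorname{Im}\zeta'|=2K|y_0|$ and $|\zeta|\ge\sigma$.

On the support of the bump, $K|y|^2=2Ky_0\cdot y-K|y_0|^2+O(1)$. Plancherel's theorem and integration in $y_0$ therefore give
\[
\norm{e^{-\sigma r-K|y|^2}\chi\hat f}^2\lesssim\norm{e^{-\sigma r-K|y|^2}e}^2+K\norm{e^{-\sigma r-K|y|^2}\chi u}^2,
\]
with norms in $L^2(O\times\calD')$. The function $e^{-2Kr^\theta}$ is completely monotone. By Bernstein's theorem, $e^{-2K(r+r^\theta)}$ is an integral of $e^{-2\sigma r}$ against a positive measure on $\sigma\ge K$. Hence the last estimate holds with the weight $e^{-K\psi}$. Replacing $u$ by $u_K$ on each ball and using Cauchy's estimates proves \eqref{eq:low}.

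\emph{Proof of \eqref{eq:carleman}.} Put $s_k=1/(k+1)+1/K$. On polynomials homogeneous of degree $k$, the adjoint of multiplication by $w_a$ is $w_a^*=s_{k-1}\del_{w_a}$, and
\[
[w_a^*,w_b]=s_k\delta_{ab}-(s_{k-1}-s_k)w_b\del_{w_a}.
\]
For $k=0$ the terms with derivatives are absent. We have $\sum_a|\del_{w_a}P|_{\mathrm F}^2=k|P|_{\mathrm F}^2$ in degree $k$, and $(k+1)s_k-ks_{k-1}=1/K$ for $k\ge1$. The Cauchy--Schwarz inequality thus gives, for any polynomials $P_a$,
\begin{equation}\label{eq:hypo}
\sum_{a,b}\ip{[w_a^*,w_b]P_b}{P_a}_K\ge\frac1K\sum_a|P_a|_K^2.
\end{equation}
In degrees $k\le2K$, the operators $w_a$ are uniformly bounded and $[w_a^*,w_b]=O(1/(k+1))$. Also $\del_{w_a}=w_a^*\cdot kK/(k+K)$, and the last factor is $O(k)$ with bounded increments in $k$. By the Leibniz rule, operators $T,T'$ of the form $w^I\del_{w_a}$ with $|I|\le2$ satisfy
\begin{equation}\label{eq:shifts}
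[w_a^*,T]=O(1),\qquad[T^*,T']=O(K)
\end{equation}
on polynomials of degree at most $K$.

Write $L=e^{-K\psi}Xe^{K\psi}=v_aZ_a+T$, where $Z_a=\del_{z^a}+K\del_{z^a}\psi$ and $T=-\Gamma(v,v)\cdot\del_v$. Then
\begin{align*}
[Z_a^*v_a^*,v_bZ_b]&=[v_a^*,v_b]Z_a^*Z_b-2K(\del_{z^a}\del_{z^b}\psi)v_bv_a^*,\\
[Z_a^*v_a^*,T]&=Z_a^*[v_a^*,T]-(\del_{z^a}T)v_a^*.
\end{align*}
The Hessian of $\psi$ is bounded above. By \eqref{eq:Gamma}, \eqref{eq:hypo} and \eqref{eq:shifts},
\[
\norm{L\tilde u}^2\ge([L^*,L]\tilde u,\tilde u)\ge\frac{\rho^2}{2K}\sum_a\norm{Z_a\tilde u}^2-CK\norm{r^{\nu/2-1}\tilde u}^2.
\]
Since $\del_r^2\psi<0$, integration by parts gives $\norm{Z_0\tilde u}\ge K\theta\norm{r^{\theta-1}\tilde u}$. As $\theta<\nu/2$, we obtain $\sqrt K\norm{r^{\theta-1}\tilde u}\lesssim\norm{L\tilde u}$ for small $\eps$.

Finally, $X$ changes the degree in $w$ by at most one. So $Xu_K+\hat f$ has components only in degrees $K$ and $K+1$, and by Hardy's inequality its norm is $O_u(K10^{-K})$. The term $(X\chi)u_K$ is supported in $\{\psi\ge\eps\}$. Thus $L\tilde u=-e^{-K\psi}\chi\hat f+O_u(e^{-\eps K})$, which proves \eqref{eq:carleman}.
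\end{proof}

\subsection{Unique continuation in dimension two}\label{sec:two}

When $n=1$, a line $\zeta\cdot v=0$ can miss $\Sigma$, and \eqref{eq:division} fails. We instead regard the non-polynomial part of $u$ as an analytic functional and prove that it is a distribution. The Gaussian conjugation used for this is borrowed from Tataru's work on partially analytic coefficients~\cite{Tat}.

\begin{proof}[Proof of Lemma~\ref{lem:uc} for $n=1$]
By Lemma~\ref{lem:analytic}, the function
\[
\varphi(z,\zeta)=\zeta^{m-1}u(z,(1/\zeta,1))
\]
is holomorphic for $|\zeta|>R/2$ with values in $\calH$, for some $R\ge1$. By homogeneity, the transport equation implies that $\mathcal L\varphi$ is a polynomial in $\zeta$, where
\[
\mathcal L=\del_r+\zeta\del_y+b_1(z,\zeta)\del_\zeta+b_0(z,\zeta).
\]
Here $b_0$ and $b_1$ are real polynomials in $\zeta$ of degree at most three, and their coefficients obey the bounds in \eqref{eq:Gamma}. It suffices to prove that
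\[
\Phi(z,s)=\frac1{2\pi i}\oint_{|\zeta|=R}\varphi(z,\zeta)e^{-is\zeta}\,d\zeta
\]
vanishes for $z$ near the origin. Indeed, $\varphi$ then has no negative Laurent coefficients, so it is a polynomial of degree at most $m-1$. Hence $u$ agrees near $v=(0,1)$ with a flat homogeneous polynomial $-\check q$, and $\hat f=X\check q$.

\emph{Step 1: Gaussian regularization.} For $0<t\le1$ and $\eta\in\R$, let
\[
G_t\varphi(\eta)=\frac1{2\pi i}\oint_{|\zeta|=R}\varphi(\zeta)\frac{e^{-(\eta-\zeta)^2/2t}}{\sqrt{2\pi t}}\,d\zeta.
\]
This function is real, and its Fourier transform in $\eta$ is $e^{-ts^2/2}\Phi$. Write $\del=\del_\eta$. The map $G_t$ annihilates polynomials, turns $\zeta$ into $\eta+t\del$ and $\del_\zeta$ into $\del$, and satisfies $\del_tG_t=\frac12\del^2G_t$.

For any $a$ holomorphic near $|\zeta|=R$,
\begin{equation}\label{eq:bern}
\norm{\eta^j(t\del)^lG_ta}_{L^2(\R)}\le C_{jl}\Bigl(\norm{G_ta}_{L^2(\R)}+\max_{|\zeta|=R}|a|\Bigr).
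\end{equation}
For $l=0$, this holds because $|G_ta|\lesssim t^{-1/2}e^{-\eta^2/4t}\max|a|$ when $|\eta|\ge4R$. For $j=0$, it holds because the Fourier transform is $O(e^{-ts^2/4}\max|a|)$ when $|ts|\ge4R$. The mixed case follows from the standard bound of $\norm{\eta^j(t\del)^lW}$ by a constant times $\norm W+\norm{\eta^{j+l}W}+\norm{(t\del)^{j+l}W}$.

Let $\varrho=r^\theta+y^2$. For $\tau>0$, define on $\{\varrho<\eps\}$
\[
t=\tau(\eps-\varrho)^{-4},\qquad\gamma=\tfrac12\del_r\log t,\qquad\gamma_1=\tfrac12\del_y\log t.
\]
Then $\gamma=2\theta r^{\theta-1}/(\eps-\varrho)$, and
\begin{equation}\label{eq:gam}
\begin{gathered}
\del_r\gamma\le\gamma^2/2,\qquad|\gamma_1|+r^{\nu-1}=o(\gamma),\\
|\del_z\gamma_1|+|\del_y\gamma|+r^{\nu-2}=o(\gamma^2).
\end{gathered}
\end{equation}
Set $W=\chi(t)G_t\varphi$, where $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. With norms in $L^2(dz\,d\eta)$, put
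\[
\calE(\tau)=\norm{\sqrt t\,\del_yW}^2+\norm{\sqrt t\,\gamma\del W}^2+\norm{\gamma W}^2.
\]
This is finite for each $\tau$, and it is zero for large $\tau$.

For fixed $z$, each of $W$, $\del W$ and $\del_yW$ has the form $G_ta$, so \eqref{eq:bern} applies to them. Since $\eps-\varrho\ge\tau^{1/4}$ on the support of $W$, Hardy's inequality shows that the last term of \eqref{eq:bern} contributes $O_u(\tau^{-1})$ to the squared norms below. The region $\frac14\le t\le1$ contributes $O_u(\tau^{-1})$ for the same reason.

\emph{Step 2: A commutator estimate.} Let $\calP$ be the class of operators $\sum c_{jl}(z)\eta^j(t\del)^l$ of bounded degree with $c_{jl}=o(\gamma)$ and $\del_zc_{jl}=o(\gamma^2)$. Under $G_{t(z)}$, the operator $\mathcal L$ becomes
\[
L=\del_r-\gamma t\del^2+(\eta+t\del)(\del_y-\gamma_1t\del^2)+b_1(z,\eta+t\del)\del+b_0(z,\eta+t\del).
\]
Put $Z=\del_y-\gamma\del$. By \eqref{eq:gam}, modulo $\calP$ we have
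\[
L=\del_r+\eta\del_y+t\del Z+P_0\del+t\del(P_++P_-)\del.
\]
Here $P_0,P_\pm\in\calP$, the operator $P_0$ is multiplication by a polynomial in $\eta$, and $P_\pm^*=\pm P_\pm$. Put $\widetilde Z=Z+P_+\del$. Then $L=S+A$ modulo $\calP$, where
\[
S=t\del\widetilde Z+\gamma_1t\del,\qquad A=\del_r+\eta\del_y+P_0\del+\tfrac12(\del P_0)+t\del P_-\del
\]
are symmetric and antisymmetric, respectively. The function $LW$ consists only of the terms in which $\chi(t)$ is differentiated. Therefore
\begin{equation}\label{eq:SA}
\norm{SW}^2+([S,A]W,W)\le\norm{(S+A)W}^2\lesssim\norm{\gamma W}^2+O_u(\tau^{-1}).
\end{equation}
The commutator is understood as a quadratic form involving first derivatives in $z$. This is justified by approximating $\varphi$ in $\calH$ by smooth functions that vanish near $r=0$.

The commutator of $t\del Z$ with $\del_r+\eta\del_y$ has the main part
\[
t\del_y^2-4\gamma t\del\del_y+(\del_r\gamma+2\gamma^2)t\del^2.
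\]
Every other term of $([S,A]W,W)$ is a sum of expressions
\[
\bigl(o(1)\,t\,\eta^j(t\del)^lE_1W,E_2W\bigr),\qquad E_1,E_2\in\{\gamma,\gamma\del,\del_y\}.
\]
To see this, use \eqref{eq:gam} and $[\del,\calP]\subset\calP$. Note also that the commutator of two polynomials in $\eta$ and $t\del$ carries a factor $t$, which absorbs one further $\del$. By \eqref{eq:bern}, these terms are $o(\calE)+O_u(\tau^{-1})$. Up to an error of the same kind, the main part contributes
\[
\int t\bigl(-|ZW|^2+2\gamma\,ZW\,\del W+(\gamma^2-\del_r\gamma)|\del W|^2\bigr)
\ge\tfrac14\norm{\sqrt t\,\gamma\del W}^2-5\norm{\sqrt t\,ZW}^2.
\]
Again by \eqref{eq:bern},
\begin{equation}\label{eq:ZZ}
\norm{\sqrt t(Z-\widetilde Z)W}^2=o(\calE)+O_u(\tau^{-1}).
\end{equation}
Put $\Theta=(\sqrt t\,\widetilde ZW,\gamma W)$. For small $\eps$, inserting these bounds in \eqref{eq:SA} and absorbing the error terms gives
\begin{equation}\label{eq:freq}
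\calE(\tau)+\norm{\sqrt t\,\del\Theta}^2\le C_0\norm\Theta^2+O_u(\tau^{-1}).
\end{equation}

\emph{Step 3: A doubling inequality.} Take the Fourier transform in $\eta$. The part of $C_0\norm\Theta^2$ where $ts^2>C_0$ is absorbed by the left side of \eqref{eq:freq}. Use \eqref{eq:ZZ} once more and fix $\eps$ small enough. With $\widehat W$ the Fourier transform of $W$, we get
\[
\calE(\tau)\lesssim\int_{ts^2\le C_0,\ t\le1/4}\bigl(t|\del_y\widehat W|^2+\gamma^2|\widehat W|^2\bigr)\,dz\,ds+O_u(\tau^{-1}).
\]
On this region the integrand is comparable to $t|\del_y\Phi|^2+\gamma^2|\Phi|^2$. On the same region, so is the integrand formed with $2\tau$ in place of $\tau$. Hence
\[
\calE(\tau)\le C\calE(2\tau)+O_u(\tau^{-1}),
\]
and $\calE(\tau)$ grows at most like a power of $1/\tau$. Summing over dyadic ranges of $s$, we find an integer $N$ such that
\begin{equation}\label{eq:temp}
\int_{\varrho<\eps/2}\int_\R r^{2\theta-2}(1+s^2)^{-N}|\Phi(z,s)|^2\,ds\,dz<\infty.
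\end{equation}

\emph{Step 4: Transport.} The function $\Phi(z,\cdot)$ is entire of exponential type at most $R$. By \eqref{eq:temp} and the Paley--Wiener theorem, for almost every $z$ it is the Fourier transform of a distribution $\mathfrak m(z)\in H^{-N}(\R)$ supported in $[-R,R]$. Since $\mathcal L\varphi$ is a polynomial, $\mathfrak m$ solves $\mathcal L\mathfrak m=0$, where $\zeta$ is now real.

For bounded $\zeta$, the coefficients of $\mathcal L$ and all their $(y,\zeta)$-derivatives are $O(r^{\nu-1})$, which is integrable. The characteristic flow from $r=0$ is therefore a family of local diffeomorphisms. It is bounded in every $C^k$ and tends to the identity as $r\to0$.

Take a test function supported where $y$ is small and $|\zeta|<R+2$, and solve the adjoint equation with this initial value at $r=0$. For $r$ in a fixed short interval, the solution $a(r)$ stays bounded in every $C^k$ and is supported over $\{\varrho<\eps/2\}$. The pairing $\ip{\mathfrak m(r)}{a(r)}$ is constant in $r$. By \eqref{eq:temp}, its square is integrable against $r^{2\theta-2}dr$. Since $\theta<1/2$, the constant is zero. The test function was arbitrary, so $\mathfrak m$ and $\Phi$ vanish for $z$ in a neighborhood of the origin that does not depend on $f$.
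\end{proof}

\end{document}
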